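\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title{The complexity of simple connectedness for Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\boldsymbol{\Pi}^1_2}
\newcommand{\SSS}{\boldsymbol{\Sigma}^1_2}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{abstract}
Becker proved that the simply connected compact subsets of $\R^4$ form a $\PP$-complete set, using compacta that are far from locally connected. We settle the locally connected case: the simply connected Peano continua in $\R^4$ already form a $\PP$-complete set. The same holds for the Peano continua with trivial first singular homology and for those with a universal covering space. In particular, there is a simply connected Peano continuum in $\R^4$ whose loops cannot be contracted in a Borel manner.
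\end{abstract}

\maketitle

\section{Introduction}

A path-connected compact set is simply connected when every loop in it extends over the disc. This definition is $\PP$, and Becker \cite{Becker} showed that for compact subsets of $\R^n$, $n\geqslant4$, it cannot be simplified: the simply connected ones form a $\PP$-complete subset of the hyperspace $\mathcal K(\R^n)$. He also proved that in the plane the property is complete coanalytic, while Ajtai and Becker showed that path-connectedness is $\PP$-complete for $n\geqslant3$ (see \cite[Sections 33 and 37]{Kechris}).

Much of the study of fundamental groups of compacta concerns \emph{Peano continua}, that is, compact, connected, locally connected metrizable spaces. Local connectedness has a strong taming effect. Path-connectedness becomes automatic, and arcs between given points can even be chosen in a Borel way \cite{DV}. By a theorem of Shelah \cite{Shelah}, the fundamental group is finitely generated if the space is semilocally simply connected, and has the cardinality of the continuum otherwise; see also \cite{Pawlikowski,Corson}. This leads to the question whether simple connectedness of Peano continua has a characterization simpler than its definition. To our knowledge the question has not been treated before, and we answer it negatively in the whole range of Becker's theorem.

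\begin{theorem*}
For every $n\geqslant 4$, the set of simply connected Peano continua in $\R^n$ is $\PP$-complete. So are the set of Peano continua in $\R^n$ with trivial first singular homology and the set of those that are semilocally simply connected.
\end{theorem*}

The reduction is continuous and all its values are two-dimensional. This dimension is optimal, because the simply connected Peano continua of dimension at most one are the dendrites, which form a Borel class \cite{CDM}. We do not decide the case $n=3$, which as far as we know is also open for arbitrary compacta.

Becker's method encodes a statement $\forall x\,\exists y\,\varphi(x,y)$ by a Cantor set of separate layers, one for each $x$. The layers must not communicate, so local connectedness fails in an essential way. Wu \cite{Wu}, who uses the method to realize analytic equivalence relations by homotopy of loops, asks whether his spaces can be made locally connected and notes that the method does not seem to adapt. We do not address that realization problem, but we meet the same obstacle. Adding short arcs restores local connectedness and creates new loops. These must be killed without killing the loops that carry the coding, and the discs attached for this purpose destroy local connectedness again.

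We iterate this process indefinitely and keep control of it through a single property of arcs. In Section \ref{sec:bare}, we call an arc \emph{bare} if no light singular disc is attached along any part of it, and show that bareness survives zero-dimensional identifications and certain mapping cones. In Section \ref{sec:capped}, we kill an arbitrary analytic set of loops in a plane curve by enlarging the curve and attaching a null family of cones in $\R^4$. The reduction theorem for coanalytic sets tells us which loops to kill at each stage. The stages are then arranged in a space modelled on Griffiths' double cone \cite{Griffiths}. The last section contains the application to Borel selection of null-homotopies.

\section{Bare arcs}\label{sec:bare}

\subsection{Dimension and null families}
All spaces are separable and metrizable, and maps are continuous unless said otherwise. We write $I=[0,1]$ and $\T=\R/\Z$. Homotopies of paths fix the endpoints. A map is \emph{light} if its fibres are totally disconnected, and its \emph{multiple set} is the set of points with more than one preimage. We use the following classical facts \cite[Chapter 1]{Engelking}.
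\begin{enumerate}
\item[(D1)] A countable union of closed sets of dimension $\leqslant n$ has dimension $\leqslant n$. A compact subset of the plane has dimension $\leqslant1$ if and only if it is nowhere dense.
\item[(D2)] If $f$ is a light map between compacta, then $\dim f^{-1}(E)\leqslant\dim E$ for every set $E$. In particular, a light map on a disc sends no non-empty open set into a set of dimension $\leqslant 1$.
\item[(D3)] In a connected open subset of the plane, the complement of a set of dimension $\leqslant0$ is connected and dense.
\end{enumerate}

A countable indexed family of sets is \emph{null} if, for every $\varepsilon>0$, only finitely many members have diameter greater than $\varepsilon$. Three elementary principles will be used repeatedly.
\begin{enumerate}
\item[(N1)] Let $\alpha$ be a path and $F\subseteq I$ a closed set containing $0$ and $1$. Suppose that a homotopy of $\alpha|_{\overline J}$ is given for each component $J$ of $I\setminus F$, and that the images of these homotopies form a null family. Then they combine to a homotopy of $\alpha$.
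\item[(N2)] Given a null family of pairwise disjoint closed subsets of a compactum, and a closed equivalence relation on each of them, the resulting quotient is a compactum.
\item[(N3)] Let $Z_0,Z_1,\ldots$ be Peano continua in a metric space. If every point of $Z_n$ is joined to $Z_0$ by a path in $Z_n$ of diameter at most $\varepsilon_n$, where $\varepsilon_n\to0$, then $\bigcup_nZ_n$ is a Peano continuum.
\end{enumerate}
The last one follows from Sierpi\'nski's criterion: a continuum is locally connected if and only if, for every $\varepsilon>0$, it is a finite union of connected sets of diameter less than $\varepsilon$.

\begin{lemma}\label{lem:constant}
Let $D$ be a closed disc and let $g\colon D\to Y$ be constant on a continuum $C$. If $\delta$ is a path in $D$ with both endpoints in $C$, then the loop $g\circ\delta$ is null-homotopic.
\end{lemma}

\begin{proof}
Regard $D$ as a retract of the sphere $\mathbb S^2$, so that $g$ extends over $\mathbb S^2$ and factors through $\mathbb S^2/C$. Each component of $\mathbb S^2\setminus C$ is homeomorphic to the plane. Hence $\mathbb S^2/C$ is the union of a null family of $2$-spheres with one common point. Applying (N1) to the excursions of a loop from that point, we see that $\mathbb S^2/C$ is simply connected.
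\end{proof}

\subsection{Flaps}
By an \emph{arc} in a compactum $Y$ we mean an embedding $q\colon I\to Y$. A \emph{flap along $q$} is a light map
$$
f\colon [s_0,s_1]\times I\to Y,\qquad 0\leqslant s_0<s_1\leqslant 1,
$$
such that $f(s,0)=q(s)$ for all $s\in[s_0,s_1]$. We say that $q$ is \emph{bare} in $Y$ if there is no flap along $q$. By (D2), every arc in a one-dimensional compactum is bare.

Bareness also restricts maps that are not light. To see this, we use R.~L.~Moore's theorem that a monotone image of the $2$-sphere is a cactoid \cite[Chapter IX]{Whyburn}. All we need from it is that every simple closed curve in such an image lies in a subspace homeomorphic to the $2$-sphere.

\begin{lemma}\label{lem:fibres}
Suppose that $q$ is bare in $Y$, that $D=[s_0,s_1]\times I$, and that $f\colon D\to Y$ satisfies $f(s,0)=q(s)$ for all $s$. Let $\partial^+D$ be the union of the three sides of $D$ other than the bottom one. Then, for every $s\in[s_0,s_1]$, the component of $(s,0)$ in $f^{-1}(q(s))$ meets $\partial^+D$.
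\end{lemma}

\begin{proof}
The components of the fibres of $f$ form an upper semicontinuous decomposition of $D$, so the union $F$ of those meeting $\partial^+D$ is a continuum. If the conclusion fails, the set $\{s\mid (s,0)\notin F\}$ has a component $(s',s'')$.

Let $\Sigma$ be the sphere obtained by doubling $D$ along its boundary, and let $\kappa\colon\Sigma\to D$ be the folding map. Then $\kappa^{-1}(F)$ is a continuum, and every component of a fibre of $f\circ\kappa$ is either contained in it or disjoint from it. Collapse $\kappa^{-1}(F)$ to a point $\infty$, and collapse each of the remaining components to a point. This gives a monotone map $m\colon\Sigma\to\Sigma'$ onto a compactum, and $f\circ\kappa$ induces a light map $g\colon\Sigma'\setminus\{\infty\}\to Y$.

Since $q$ is injective, $m([s',s'']\times\{0\})$ is a simple closed curve through $\infty$. It lies in a $2$-sphere contained in $\Sigma'$. By the Schoenflies theorem, any subarc of this curve that avoids $\infty$ lies on the boundary of a closed disc in $\Sigma'\setminus\{\infty\}$. The restriction of $g$ to this disc, suitably parametrized, is a flap along $q$, which is a contradiction.
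\end{proof}

\begin{cor}\label{cor:bare}
Let $q$ be bare in $Y$.
\begin{enumerate}
\item Every path homotopic to $q|_{[s,s']}$ passes through all points of $q([s,s'])$.
\item If $\gamma$ is a path from $q(1)$ to $q(0)$ that avoids $q((0,1))$, then the loop $q\gamma q\gamma$ is not null-homotopic.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Lemma \ref{lem:fibres} to the homotopy. For (2), parametrize a null-homotopy so that the first copy of $q$ is the bottom side. For $s=\frac13$ and $s=\frac23$, the lemma gives a continuum in the fibre over $q(s)$ joining the two boundary points mapped to $q(s)$. These two continua are disjoint, whereas the two pairs of boundary points alternate around the boundary of the disc. This is impossible.
\end{proof}

\subsection{Quotients and mapping cones}

\begin{lemma}\label{lem:lift}
Let $\varphi\colon X\to X'$ be a light surjection between compacta whose multiple set has dimension $\leqslant0$. Suppose that $q$ and $\varphi\circ q$ are arcs. Then every flap along $\varphi\circ q$ lifts to a flap along $q$. In particular, if $q$ is bare in $X$, then $\varphi\circ q$ is bare in $X'$.
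\end{lemma}

\begin{proof}
Let $E$ be the multiple set and let $f\colon D\to X'$ be a flap. By (D2), $\dim f^{-1}(E)\leqslant0$. On the dense set $V=\operatorname{int}D\setminus f^{-1}(E)$, the function $g=\varphi^{-1}\circ f$ is well defined, and it is continuous because $\varphi$ is closed. By (D3), the intersection of $V$ with an open ball centred at a point $z\in D$ is connected. So the cluster set of $g$ at $z$ is a decreasing intersection of continua. It is contained in $\varphi^{-1}(f(z))$ and is therefore a single point.

Thus $g$ extends to a map $D\to X$ with $\varphi\circ g=f$, and $g$ is light since $f$ is. Finally, $g(s,0)=q(s)$ for the dense set of $s$ with $\varphi(q(s))\notin E$, and hence for all $s$.
\end{proof}

We say that a map $u\colon\Gamma\to Y$ \emph{runs along} the arc $q$ in $Y$ if there are a path $\gamma$ in $\Gamma$ and $s<s'$ such that $u\circ\gamma$ is homotopic in $Y$ to $q|_{[s,s']}$. The \emph{mapping cone} of $u$ is obtained from $Y\sqcup(\Gamma\times I)$ by identifying each $(\xi,0)$ with $u(\xi)$ and collapsing $\Gamma\times\{1\}$ to a point, the apex.

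\begin{lemma}\label{lem:cone}
Let $q$ be bare in $Y$ and let $\Gamma$ be a compactum. If $u\colon\Gamma\to Y$ does not run along $q$, then $q$ is bare in the mapping cone $M$ of $u$.
\end{lemma}

\begin{proof}
Suppose that $f\colon[s_0,s_1]\times I\to M$ is a flap. Restricting to a thinner rectangle, we may assume that it avoids the apex. Let $g$ be $f$ followed by the retraction $(\xi,t)\mapsto u(\xi)$ onto $Y$. By Lemma \ref{lem:fibres}, for each $s\in(s_0,s_1)$ there is a non-degenerate continuum $C_s\ni(s,0)$ on which $g$ is constant. As $f$ is light and agrees with $g$ on $f^{-1}(Y)$, every $C_s$ meets the open set $f^{-1}(M\setminus Y)$.

This open set has countably many components, all path-connected. So it contains a path $\beta$ from $C_s$ to $C_{s'}$ for some $s<s'$. Then $g\circ\beta=u\circ\gamma$, where $\gamma$ is the $\Gamma$-coordinate of $f\circ\beta$. Choose paths $\delta$ from $(s,0)$ to $\beta(0)$ and $\delta'$ from $\beta(1)$ to $(s',0)$. The loops $g\circ\delta$ and $g\circ\delta'$ are null-homotopic by Lemma \ref{lem:constant}. Hence $u\circ\gamma$ is homotopic to $q|_{[s,s']}$, contrary to the assumption.
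\end{proof}

\section{Capped curves}\label{sec:capped}

\subsection{Labelled cones}
By a \emph{curve} we mean a one-dimensional Peano continuum contained in the square $I^2$. A \emph{capped curve} is a pair $(S,\cP)$, where $S$ is a curve and $\cP$ is a null family of Peano continua in $S$, each labelled by a finite binary string.

Identify the plane with $\R^2\times\{0\}\subseteq\R^2\times\R^2$. For each $P\in\cP$, choose a point $w_P\in P$ and a vector $v_P$ in the open upper half-plane, so that the $v_P$ have distinct directions, have norm at most $\frac14$, and tend to $0$. The \emph{cap} $\widehat P$ is the straight cone with base $P$ and apex $(w_P,v_P)$. A cap meets the plane only in its base, and distinct caps do not meet outside the plane. When further families are added, we always use new directions.

A cap is \emph{active} for $a\in2^\N$ if its label is an initial segment of $a$, and we put
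$$
Y^a(S,\cP)=S\cup\bigcup\big\{\widehat P\;\big|\; P\in\cP,\ \widehat P\text{ is active for }a\big\}\subseteq\R^4.
$$
Since the caps form a null family, $a\mapsto Y^a(S,\cP)$ is a continuous map into $\mathcal K(\R^4)$. For a set $G$ of pairs, we write $G_a=\{\ell\mid(a,\ell)\in G\}$.

\subsection{Compact families of loops}
An analytic set of loops need not have a common modulus of continuity. We compactify it in such a way that no new paths appear in $S$. As in Becker's constructions, the tool for this is the curve $\sin\frac1x$.

\begin{lemma}\label{lem:family}
Let $S$ be a curve and $G\subseteq2^\N\times C(\T,S)$ a non-empty analytic set. There are a compactum $\Gamma$ and maps $u\colon\Gamma\to S$ and $e\colon\Gamma\to2^\N$ with the following properties.
\begin{enumerate}
\item Every $\ell\in G_a$ is homotopic in $S$ to $u\circ\gamma$ for some loop $\gamma$ in $e^{-1}(a)$.
\item If $\gamma$ is a path in $e^{-1}(a)$, then $u\circ\gamma$ is either constant or equal to $\ell\circ\theta$ for some $\ell\in G_a$ and some path $\theta$ in $\T$.
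\item There are compacta $\Gamma_0\subseteq\Gamma$ and $Z_1,Z_2,\ldots$ of dimension $\leqslant0$, and maps $Z_n\times I\to\Gamma$ whose images form a null family. These maps send $Z_n\times\{0,1\}$ into $\Gamma_0$, and send the sets $Z_n\times(0,1)$ homeomorphically onto open sets that partition $\Gamma\setminus\Gamma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first obtain (1) and (2). Let $\{d_i\}_i$ be a countable dense subset of $2^\N$. Its complement $N$ is homeomorphic to the Baire space, so there is a continuous surjection $y\mapsto(a_y,\ell_y)$ from $N$ onto $G$. Let $(h_m)_m$ enumerate the functions $(w_1,w_2)\mapsto w_k-r$ with $k\in\{1,2\}$ and $r$ rational. Let $\Lambda$ be the closure in $2^\N\times\T\times2^\N\times S\times[-1,1]^{\N\times\N}$ of the set of points
$$
\bigg(y,\;t,\;a_y,\;\ell_y(t),\;\Big(\sin\frac1{|h_m(\ell_y(t))|+\operatorname{dist}(y,d_i)}\Big)_{i,m}\bigg),\qquad y\in N,\ t\in\T.
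$$
Let $e$ and $u$ be the third and fourth coordinates. Then (1) holds for $\Lambda$.

Along a path $\gamma$ in $\Lambda$, the first coordinate $y$ is constant. Taking the closure adds no points over $N$, so (2) holds when $y\in N$. If $y=d_i$, the $(i,m)$-coordinate of $\gamma$ equals $\sin(1/|h_m\circ u\circ\gamma|)$ wherever $h_m\circ u\circ\gamma\neq0$. As this coordinate is continuous, $h_m\circ u\circ\gamma$ vanishes either everywhere or nowhere. This holds for all $m$, so $u\circ\gamma$ is constant.

We now replace $\Lambda$ by a space that also satisfies (3). Choose finite closed covers $\mathcal F_k$ of $\Lambda$, of mesh tending to $0$, whose interiors also cover $\Lambda$. Let
$$
\Gamma_0=\Big\{(F_k)_k\in\prod_k\mathcal F_k\;\Big|\;\bigcap_kF_k\neq\emptyset\Big\},
$$
and let $p\colon\Gamma_0\to\Lambda$ send $(F_k)_k$ to the point of $\bigcap_kF_k$. Every map from the Cantor set to $\Lambda$ lifts through $p$, since each coordinate of the lift can be chosen locally constant. Regard $\Gamma_0$ as a closed subset of $2^\N$ and identify its points with Dirac measures. Put
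$$
\Gamma=\big\{(1-t)\delta_b+t\delta_{b'}\;\big|\;b,b'\in\Gamma_0,\ p(b)=p(b'),\ t\in I\big\},
$$
with the weak$^*$ topology. Then $p$ extends to a map $\Gamma\to\Lambda$ that is constant on each of these segments. We pull $u$ and $e$ back to $\Gamma$, which preserves (2).

For (1), let $\gamma$ be a loop in $\Lambda$ and let $\kappa\colon I\to I$ be the Cantor function. Lift the restriction of $\gamma\circ\kappa$ to the middle-thirds set to $\Gamma_0$, interpolate linearly across the gaps, and join the last point to the first by a segment. The result is a loop in $\Gamma$ that projects to a reparametrization of $\gamma$.

For (3), associate with each finite binary string $\sigma$ the compact set $Z_\sigma$ of pairs $(b,b')\in\Gamma_0^2$ such that $b$ extends $\sigma0$, $b'$ extends $\sigma1$ and $p(b)=p(b')$. The map $(b,b',t)\mapsto(1-t)\delta_b+t\delta_{b'}$ takes $Z_\sigma\times(0,1)$ homeomorphically onto the open set of measures in $\Gamma$ that charge both cylinders $[\sigma0]$ and $[\sigma1]$. These open sets partition $\Gamma\setminus\Gamma_0$, and their diameters tend to $0$ as the length of $\sigma$ grows.
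\end{proof}

\subsection{Flattening}
The next lemma is a general position argument in the plane.

\begin{lemma}\label{lem:flatten}
Let $S$ be a curve, contained as a subspace in a one-dimensional compactum $C$. There are a curve $S'$ and a map $\pi\colon C\to S'$ which is the identity on $S$, is at most two-to-one, and has a multiple set of dimension $\leqslant0$.
\end{lemma}

\begin{proof}
The maps $C\to I^2$ that fix $S$ pointwise form a non-empty complete metric space $\mathcal X$. Let $\mathcal A$ consist of $S$ and of countably many compact subsets of $C\setminus S$ whose interiors form a base for $C\setminus S$. For rational $\varepsilon>0$, consider the following conditions, in each of which the $A_i$ are pairwise disjoint members of $\mathcal A$:
\begin{enumerate}
\item[(i)] $\pi(A_1)$ contains no closed disc of radius $\varepsilon$;
\item[(ii)] $\pi(A_1)\cap\pi(A_2)$ contains no continuum of diameter $\geqslant\varepsilon$;
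\item[(iii)] $\pi(A_1)\cap\pi(A_2)\cap\pi(A_3)=\emptyset$.
\end{enumerate}
By compactness, each defines an open subset of $\mathcal X$. We check that these sets are dense.

On each $A_i\neq S$, a given map can be approximated by a map into a finite graph followed by an edgewise linear map into $(0,1)^2$. By Tietze's theorem, these approximations extend to a member of $\mathcal X$ close to the given one. This yields (i). For rational $t\in I$, the pairs $(v,w)$ with $(1-t)v+tw\notin S$ form a dense open set. So, after moving the vertices slightly, every edge meets $S$ in a totally disconnected set, and the images of distinct graphs have finite intersection. This yields (ii). For (iii), we may assume that $A_1,A_2\neq S$. A small common translation of the first two graphs moves their finite intersection off the nowhere dense set $\pi(A_3)$.

By the Baire category theorem, some $\pi\in\mathcal X$ satisfies all the conditions. A fibre of $\pi$ contains at most one point of $S$, so any two or three distinct points of a fibre lie in pairwise disjoint members of $\mathcal A$. Hence $\pi$ is at most two-to-one and, by (D1), its multiple set has dimension $\leqslant0$ and $\pi(C)$ is nowhere dense.

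Finally, remove from $I^2$ the interiors of the maximal closed dyadic squares that are disjoint from $\pi(C)$. The remaining compact set $S'$ is the union of $\pi(C)$ and the boundaries of these squares, so it is one-dimensional. Its intersection with each dyadic square is connected or empty, so it is a Peano continuum by Sierpi\'nski's criterion.
\end{proof}

\subsection{Killing an analytic set of loops}
The mapping cone of the map in Lemma \ref{lem:family} kills the desired loops, but it uses uncountably many discs. We make these discs share a null family of smaller ones, by identifications in the style of Laakso's spaces \cite{Laakso}. The small discs become the caps, and everything else is flattened into the plane.

\begin{prop}\label{prop:step}
Let $(S,\cP)$ be a capped curve and $G\subseteq2^\N\times C(\T,S)$ a non-empty analytic set. There is a capped curve $(S',\cP')$ with $S\subseteq S'$ such that the following hold for every $a\in2^\N$.
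\begin{enumerate}
\item Every $\ell\in G_a$ is null-homotopic in $Y^a(S',\cP')$.
\item If an arc $q$ in $S$ is bare in $Y^a(S,\cP)$, and no $\ell\in G_a$ runs along $q$ in $Y^a(S,\cP)$, then $q$ is bare in $Y^a(S',\cP\sqcup\cP')$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\Gamma$, $u$ and $e$ from Lemma \ref{lem:family}. Since $e$ is constant on each segment $\{z\}\times I$, we also regard it as a map on $Z_n$. Let $M$ be the mapping cone of $u\colon\Gamma\to S$, and let $M_0\subseteq M$ be the mapping cone of $u|_{\Gamma_0}$. Then $\dim M_0=1$, and $M\setminus M_0$ is the disjoint union of the open sets $Z_n\times(0,1)^2$.

The closures of the holes of the standard Sierpi\'nski carpet form a null family of disjoint squares with dense union in $I^2$. By Moore's decomposition theorem \cite[Chapter IX]{Whyburn} and the Schoenflies theorem, they are exactly the non-degenerate fibres of some map $I^2\to I^2$ that fixes the boundary pointwise. Divide $I^2$ into $n^2$ equal subsquares and put a scaled copy of this map on each. We obtain a map $\psi_n\colon I^2\to I^2$ that fixes the boundary and moves points by at most $2/n$. Its non-degenerate fibres are squares $\Delta_{n,1},\Delta_{n,2},\ldots\subseteq(0,1)^2$, of diameter at most $2/n$, with dense union.

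For all $n$ and $j$, partition $Z_n$ into finitely many non-empty clopen sets $E$, of diameter at most $1/j$, on each of which the first $j$ digits of $e$ are constant. We call the sets $E\times\Delta_{n,j}\subseteq M$ \emph{blocks}, and label each of them by these $j$ digits. The blocks are pairwise disjoint and form a null family.

Let $M^\flat$ be the compactum left after removing all the sets $E\times\operatorname{int}\Delta_{n,j}$ from $M$. Let $C$ be its quotient in which each set $E\times\partial\Delta_{n,j}$ is projected onto its own copy of the circle $\partial\Delta_{n,j}$. By (N2), $C$ is a compactum. It is the union of $M_0$ and countably many $\sigma$-compact sets, each of which projects by a light map onto a nowhere dense subset of the square. Hence $\dim C=1$ by (D1) and (D2).

Let $\pi\colon C\to S'$ be given by Lemma \ref{lem:flatten}. For each block $B$, let $P_B$ be the image under $\pi$ of its circle, and give $P_B$ the label of $B$. These Peano continua form a null family $\cP'$ in $S'$. Define
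$$
\Phi\colon M\to S'\cup\bigcup_B\widehat{P_B}
$$
to be induced by $\pi$ on $M^\flat$. On a block $B=E\times\Delta$, let it be the projection onto $\Delta$ followed by the radial extension $\Delta\to\widehat{P_B}$ of $\pi\colon\partial\Delta\to P_B$. The caps form a null family, so $\Phi$ is continuous.

Every $\ell\in G_a$ is null-homotopic in the mapping cone of $u|_{e^{-1}(a)}$. The label of any block meeting this subspace of $M$ is an initial segment of $a$. So $\Phi$ maps the subspace into $Y^a(S',\cP')$, and (1) follows.

For (2), write $Y=Y^a(S,\cP)$ and $Y'=Y^a(S',\cP\sqcup\cP')$. Let $\widetilde M$ be obtained by gluing $Y$ to $M$ along $S$, and extend $\Phi$ by the identity on $Y$. Let $M^a\subseteq\widetilde M$ be the mapping cone of the restriction $u\colon\Gamma_0\cup e^{-1}(a)\to Y$. A path in $\Gamma_0\cup e^{-1}(a)$ is constant or lies in $e^{-1}(a)$. By Lemma \ref{lem:family}(2), this restriction does not run along $q$. Hence $q$ is bare in $M^a$ by Lemma \ref{lem:cone}.

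Suppose that $f\colon D\to Y'$ is a flap along $q$. Let $X$ be the quotient of $\widetilde M$ in which two points of the same block are identified when they have the same image under $\Phi$. It is a compactum by (N2), and $\Phi$ induces a map $\varphi\colon X\to\R^4$. A point outside the plane has at most one preimage under $\varphi$, and a point in the plane has at most as many as it has under $\pi$. Thus $\varphi$ is light and its multiple set has dimension $\leqslant0$. Since $Y'\setminus\varphi(X)$ is open in $Y'$ and contained in $S'$, (D2) shows that $f(D)\subseteq\varphi(X)$. By Lemma \ref{lem:lift}, $f$ lifts to a flap $g\colon D\to X$ along $q$.

Call a block active if its cap is active for $a$. The union of $M^a$ and the active blocks is closed in $\widetilde M$. Indeed, consider a convergent sequence of points from distinct active blocks $E\times\Delta_{n,j}$. Along a subsequence, either $n\to\infty$, and the limit lies in $M_0$, or $n$ is fixed and $j\to\infty$, and the limit lies in the cone over $e^{-1}(a)$. Let $X^a$ be the image of this closed set in $X$. Because $f$ takes its values in $Y'$, it maps the open set $g^{-1}(X\setminus X^a)$ into $S'$. By (D2) again, $g(D)\subseteq X^a$.

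Define $\psi\colon\widetilde M\to\widetilde M$ to be $\mathrm{id}\times\psi_n$ on each $Z_n\times(0,1)^2$ and the identity elsewhere. It is continuous, because its displacement on the $n$th of these sets tends to $0$. Also $\psi(M^a)\subseteq M^a$. The sets $\psi(B)$, for $B$ a block, form a null family of pairwise disjoint zero-dimensional compacta that miss $Y$. Let $\chi$ be the quotient map on $\widetilde M$ that collapses each of them to a point. Then $\chi$ is light and has a countable multiple set, so $q$ is bare in $\chi(M^a)$ by Lemma \ref{lem:lift}.

The map $\chi\circ\psi$ is constant on blocks and therefore induces a map $\Psi$ on $X$. The continuum $\Psi(g(D))$ meets the closed set $\chi(M^a)$ and has only countably many points outside it, so it is contained in $\chi(M^a)$. Moreover, $\Psi^{-1}(q(s))=\{q(s)\}$ for every $s$. Hence the fibre of $\Psi\circ g$ over $q(s)$ is a fibre of $g$, and is totally disconnected. This contradicts Lemma \ref{lem:fibres}.
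\end{proof}

\subsection{Choosing the loops}
Let $S_0\subseteq I^2$ be the standard Sierpi\'nski carpet, and identify $2^\N$ with the middle-thirds Cantor set. For $x\in2^\N$, the vertical arc $q_x(s)=(x,s)$ lies in $S_0$. From now on, fix a $\PP$ set $H\subseteq2^\N$ and an analytic set $A\subseteq2^\N\times2^\N$ such that
$$
a\in H\;\Leftrightarrow\;A_a=2^\N.
$$
We want to kill all loops when $a\in H$, while keeping $q_x$ bare whenever $x\notin A_a$. The direct requirement, that a loop run along $q_x$ only for $x\in A_a$, is not visibly analytic. The next lemma provides an analytic substitute.

\begin{lemma}\label{lem:good}
Let $(S,\cP)$ be a capped curve with $S_0\subseteq S$, such that $q_x$ is bare in $Y^a=Y^a(S,\cP)$ whenever $x\notin A_a$. There is a non-empty analytic set $G\subseteq2^\N\times C(\T,S)$ such that
\begin{enumerate}
\item $G_a=C(\T,S)$ for all $a\in H$;
\item if $x\notin A_a$, then no $\ell\in G_a$ runs along $q_x$ in $Y^a$.
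\end{enumerate}
\end{lemma}

\begin{proof}
View loops as periodic maps on $\R$, and write $\ell_{t,t'}$ for the path $\tau\mapsto\ell((1-\tau)t+\tau t')$. Let $i=(J,J',r)$ range over the triples consisting of two compact intervals with rational endpoints and a rational number $r\in(0,1)$. For $\omega=(a,\ell)$, let $R^i_\omega$ be empty if $\ell(J\cup J')$ meets the line $\R\times\{r\}$. Otherwise, let it be the set of $x\in2^\N$ for which there are $t\in J$, $t'\in J'$ and $s<r<s'$ such that $\ell_{t,t'}$ is homotopic in $Y^a$ to $q_x|_{[s,s']}$. The relation $x\in R^i_\omega$ is analytic in $(\omega,x)$. If $\ell$ runs along $q_x$ in $Y^a$, then $x\in R^i_\omega$ for some $i$, by continuity of $\ell$.

We claim that
\begin{equation}\label{eq:singleton}
x\in R^i_\omega\setminus A_a\;\Rightarrow\;R^i_\omega=\{x\}.
\end{equation}
Indeed, if also $x^*\in R^i_\omega$, then $q_x|_{[s,s']}$ is homotopic to the concatenation of a path in $\ell(J)$, a subarc of $q_{x^*}$ and a path in $\ell(J')$. By Corollary \ref{cor:bare}(1), this concatenation passes through $(x,r)$. Only its middle part can do so, and hence $x^*=x$.

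For each $i$ and $n$, the two sets
$$
\{\omega\mid x(n)=d\text{ for all }x\in R^i_\omega\},\qquad d=0,1,
$$
are coanalytic. By the reduction theorem \cite[Section 35.A]{Kechris}, they have disjoint coanalytic subsets $E^i_{n,0}$ and $E^i_{n,1}$ with the same union. Let $G$ consist of those $\omega=(a,\ell)$ such that, for every $i$,
$$
\exists n\;\;\omega\notin E^i_{n,0}\cup E^i_{n,1}\qquad\text{or}\qquad\exists x\in A_a\;\forall n\;\;\omega\notin E^i_{n,1-x(n)}.
$$
This set is analytic. If $A_a=2^\N$, the second alternative always holds by disjointness, which gives (1). Suppose that $\ell$ runs along $q_x$ in $Y^a$ and that $x\notin A_a$. By \eqref{eq:singleton}, there is an $i$ with $R^i_\omega=\{x\}$. Then $\omega\in E^i_{n,x(n)}$ for all $n$, and both alternatives fail. This gives (2). Adding all pairs $(a,\ell)$ with $\ell$ constant makes $G$ non-empty and affects neither property.
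\end{proof}

\begin{prop}\label{prop:tower}
There are capped curves $(S_k,\cP_k)$, $k\geqslant1$, with $S_0\subseteq S_1\subseteq S_2\subseteq\cdots$, such that the following hold.
\begin{enumerate}
\item If $a\in H$, then every loop in $S_{k-1}$ is null-homotopic in $Y^a(S_k,\cP_k)$, for all $k\geqslant1$.
\item If $a\notin H$, there is a loop $\lambda$ in $S_0$, based at $(0,0)$, whose square is not null-homotopic in any of the spaces $Y^a(S_k,\cP_1\sqcup\cdots\sqcup\cP_k)$.
\end{enumerate}
\end{prop}

\begin{proof}
All the arcs $q_x$ are bare in $S_0$. Starting from $(S_0,\emptyset)$, apply Lemma \ref{lem:good} and then Proposition \ref{prop:step} to $(S_k,\cP_1\sqcup\cdots\sqcup\cP_k)$ to obtain $(S_{k+1},\cP_{k+1})$. Then (1) holds and, by induction, $q_x$ is bare in $Y^a(S_k,\cP_1\sqcup\cdots\sqcup\cP_k)$ whenever $x\notin A_a$. If $a\notin H$, choose $x\notin A_a$ and complete $q_x$ to a simple closed curve by an arc in $\partial I^2$. After a change of base point, Corollary \ref{cor:bare}(2) gives (2).
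\end{proof}

\subsection{A double telescope}
No finite stage of Proposition \ref{prop:tower} has been made simply connected, since the loops of its last curve have not been killed. We therefore attach longer and longer initial segments of the sequence along a common axis. Their first stages approach one endpoint of the axis, while their last stages stay away from it and are coned off.

\begin{thm}\label{thm:main}
For every $\PP$ set $H\subseteq2^\N$, there is a continuous map $a\mapsto K_a$ from $2^\N$ to $\mathcal K(\R^4)$, whose values are two-dimensional Peano continua, such that
\begin{enumerate}
\item if $a\in H$, then $K_a$ is simply connected;
\item if $a\notin H$, then $K_a$ is not semilocally simply connected and the singular homology group $H_1(K_a)$ has the cardinality of the continuum.
\end{enumerate}
\end{thm}

\begin{proof}
Write the points of $\R^4$ as $(w,t,z)\in\R^2\times\R\times\R$. Let $W$ be the plane segment from $(-1,-1)$ to $(0,0)$. Choose invertible affine maps $T_j$ of the plane, $j\geqslant1$, sending $(-1,-1)$ to $0$, so that the sets $T_j(I^2\cup W)$ have diameter at most $2^{-j}$ and pairwise meet only at $0$. For $1\leqslant k\leqslant j$, let
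$$
T_{j,k}(w,t,z)=\big(T_jw,\;2^{k-j}+2^{-j}t,\;2^{-j}z\big).
$$
We call $\{0\}\times\R\times\{0\}$ the \emph{axis}. With the capped curves of Proposition \ref{prop:tower}, let $F_j^+$ be the union of the part $0\leqslant t\leqslant2$ of the axis with
$$
\bigcup_{k=0}^jT_j(S_k\cup W)\times[2^{k-j},2]\times\{0\}
\qquad\text{and}\qquad
\bigcup_{k=1}^jT_{j,k}\big(Y^a(S_k,\cP_k)\big).
$$
The images of the caps will again be called caps. Apart from their bases, they lie in $\{z>0\}$ and are pairwise disjoint. A cap based at level $t=\tau$ lies in $\{\frac78\tau\leqslant t\leqslant\frac98\tau\}$.

Put $L^+=\bigcup_jF_j^+$, and let $K^+$ be the union of $L^+$ and the straight cone over $L^+\cap\{t=2\}$ with apex $(0,3,0)$. Let $F_j^-$, $L^-$ and $K^-$ be the reflections of these sets in the hyperplane $t=0$, and set
$$
K_a=K^+\cup K^-.
$$
The two halves meet only at the origin.

By (N3), each $F_j^+$ is a Peano continuum. Each of its points is joined to the axis by a path in $F_j^+$ of diameter at most $2^{2-j}$. So (N3) shows that $L^+$ and $L^+\cap\{t=2\}$ are Peano continua, and hence so is $K_a$. It is two-dimensional by (D1). Only the choice of caps depends on $a$, and all the possible caps together form a null family. Thus $a\mapsto K_a$ is continuous.

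Next, observe that a loop in $K^+$ based at the origin can be pushed into $\{z=0\}$ by a homotopy that stays within the loop and the caps it enters. Indeed, each excursion into $\{z>0\}$ lies in one cap. If it avoids the apex of that cap, project it radially to the base. Only finitely many excursions reach the apex of a given cap, and each of these is homotopic in the cap to a path in its path-connected base. These homotopies have a null family of images, so (N1) applies. The set $K^+\cap\{z=0\}$ is contractible: first increase $t$ to $2$, and then contract the cone. Hence $K^+$ is simply connected for every $a$.

\smallskip
Suppose that $a\in H$. For $n\geqslant0$, let $U_n$ be the union of $K^+\cap\{z=0,\ t\leqslant2^{-n}\}$ and the caps based in this set. The $U_n$ are neighbourhoods of the origin in $K^+$, and their diameters tend to $0$. We claim that, for $n\geqslant1$, every loop in $U_n$ based at the origin is null-homotopic in $U_{n-1}$.

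Push the loop into $\{z=0\}$ and then slide it, by a free homotopy, to the level $t=2^{1-n}$. It becomes a loop in a copy of $\bigcup_{j\geqslant n}T_j(S_{j-n}\cup W)$, based on the axis. Each excursion from the axis lies in one member of this union. For fixed $j$, all but finitely many of these excursions stay in the copy of $W$ and contract within their own images. By Proposition \ref{prop:tower}(1), the others contract in the union of that copy of $W$ with
$$
T_{j,\,j-n+1}\big(Y^a(S_{j-n+1},\cP_{j-n+1})\big).
$$
This union lies in $U_{n-1}$, and its diameter tends to $0$ as $j\to\infty$. The claim follows from (N1).

The same holds in $K^-$. Thus the excursions from the origin of any loop in $K_a$ have null-homotopies whose images form a null family. By (N1), $K_a$ is simply connected.

\smallskip
Suppose now that $a\notin H$, and let $\lambda$ be given by Proposition \ref{prop:tower}(2). Let $\lambda_j^+$ be the loop in $F_j^+$ that follows the axis from the origin to the level $2^{-j}$, runs at that level along $T_jW$ and around $T_j\circ\lambda$, and returns the same way. Let $\lambda_j^-$ be its reflection. Forgetting the level, undoing the affine maps and collapsing $W$ defines a map
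$$
F_j^+\to Y^a(S_j,\cP_1\sqcup\cdots\sqcup\cP_j)
$$
that sends the class of $\lambda_j^+$ to that of $\lambda$. Hence $\lambda_j^\pm$ differs from its inverse in $\pi_1(F_j^\pm)$. For each set $b$ of positive integers, form the finite or infinite concatenation
$$
\mu_b=\prod_{j\in b}(\lambda_j^+\lambda_j^-)^j.
$$
It is a loop because the diameters of the $\lambda_j^\pm$ tend to $0$. We show that $\mu_b$ and $\mu_{b'}$ are not homologous in $K_a$ when $b\triangle b'$ is infinite. This proves (2), since $\mu_b$ is arbitrarily small when $\min b$ is large.

Assume that they are homologous, and put $L=L^+\cup L^-$. Apply the Mayer--Vietoris sequence to the cover of $K_a$ by $\{|t|<3\}$ and $\{|t|>2\}$. It shows that the kernel of $H_1(L)\to H_1(K_a)$ is generated by the images of the groups $H_1(L\cap\{t=2\})$ and $H_1(L\cap\{t=-2\})$. So in $\pi_1(L)$ we have
\begin{equation}\label{eq:commutators}
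\mu_b\mu_{b'}^{-1}=\beta^+\beta^-c_1\cdots c_m,
\end{equation}
where $\beta^\pm$ is a loop in $L^\pm$ and the $c_i$ are commutators.

Fix $j\in b\triangle b'$. Retract $L$ onto $F_j^+\cup F_j^-$ by sending every other point $(w,t,z)$ to $(0,t,0)$. Near the origin this retract is an interval, so its fundamental group is the free product $\pi_1(F_j^+)*\pi_1(F_j^-)$. On this group we use a quasimorphism of the kind studied by Rolli \cite{Rolli}. Let $\nu(g)$ be the number of syllables in the reduced form of $g$ that equal $\lambda_j^+$ or $\lambda_j^-$, minus the number that equal the inverse of one of them. Then $\nu(g^{-1})=-\nu(g)$. In a product of two reduced words, at most one pair of syllables merges without cancelling, and so
$$
|\nu(gh)-\nu(g)-\nu(h)|\leqslant3.
$$
In particular, $|\nu|\leqslant9$ on commutators. The retraction takes the left-hand side of \eqref{eq:commutators} to $(\lambda_j^+\lambda_j^-)^{\pm j}$, and takes each of $\beta^+$ and $\beta^-$ into a free factor. Therefore
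$$
2j\leqslant2+9m+3(m+1).
$$
As $m$ does not depend on $j$, this contradicts the infinitude of $b\triangle b'$.
\end{proof}

\begin{proof}[Proof of the theorem in the introduction]
The Peano continua form a Borel subset of $\mathcal K(\R^n)$; see \cite{CDM}. Such a continuum is simply connected if and only if every loop in it extends over the disc. It has trivial $H_1$ if and only if every loop extends over some compact orientable surface with one boundary component. It is semilocally simply connected if and only if, for some $k$, every loop of diameter less than $1/k$ extends over the disc. All three conditions are $\PP$, and Theorem \ref{thm:main} reduces an arbitrary $\PP$ subset of $2^\N$ to each of them.
\end{proof}

\section{A remark on selecting null-homotopies}

In a simply connected compactum, the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kechris} selects a null-homotopy for each loop, measurably with respect to the $\sigma$-algebra generated by the analytic sets. In contrast to the selection of arcs in \cite{DV}, local connectedness does not improve this to a Borel selection. Let $\mathbb D$ denote the closed unit disc, with boundary $\T$.

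\begin{cor}
There is a simply connected two-dimensional Peano continuum $K\subseteq\R^4$ for which no Borel map $F\colon C(\T,K)\to C(\mathbb D,K)$ satisfies $F(\ell)|_{\T}=\ell$ for all $\ell$.
\end{cor}

\begin{proof}
Such a map would extend to a Borel map $C(\T,\R^4)\to C(\mathbb D,\R^4)$. After fixing a Borel isomorphism of $C(\mathbb D,\R^4)$ with $2^\N$, we can specify a Borel map of this kind by a sequence $c$ of codes for Borel sets. With the usual coding \cite[Section 35.B]{Kechris}, the valid sequences $c$ form a coanalytic set, on which the relation $F_c(\ell)=f$ agrees with an analytic relation in $(c,\ell,f)$.

Consider the statement that $c$ is valid and that, for all $\ell$ and $f$, if $\ell(\T)\subseteq K$ and $F_c(\ell)=f$, then $f(\mathbb D)\subseteq K$ and $f|_\T=\ell$. It is coanalytic in $(c,K)$. So the compacta in $\R^4$ that admit a Borel selection of null-homotopies form a $\SSS$ set.

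Apply Theorem \ref{thm:main} to a $\PP$ set $H$ that is not $\SSS$. The set of $a$ for which $K_a$ admits a Borel selection is a $\SSS$ subset of $H$, and hence a proper subset. For any other $a\in H$, the continuum $K_a$ is as required.
\end{proof}

\end{document}
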